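\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{bsp}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\MP}[1]{\ensuremath{(\mathrm{MP}_{#1})}}
\newcommand{\MPs}[1]{\ensuremath{(\mathrm{MP}^*_{#1})}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Maximum principle for stable operators in irregular domains}
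\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a weak maximum principle for distributional subsolutions of symmetric stable operators in arbitrary bounded open sets. The mass that a subsolution may have near the boundary is governed by the decay of the torsion function. For Lipschitz domains and all nondegenerate spectral measures we obtain a necessary and sufficient condition. In particular, we characterize the Lipschitz domains in which the maximum principle of Grube and Hensiek holds.
\end{abstract}

\maketitle

\section{Introduction}
A subharmonic function in a bounded open set is nonpositive if its upper limit at each boundary point is nonpositive. This classical principle needs no regularity of the set. In a smooth domain it is even enough that the integral of $u^+=\max\{u,0\}$ over the boundary layer of width $\varepsilon$ is $o(\varepsilon)$, see \cite[Appendix B]{GH}. An integral condition of this kind suits distributional solutions, but its effect depends on the shape of the boundary. The subject of this paper is that dependence in the nonlocal case.

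For the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$, Silvestre proved a maximum principle for functions that are semicontinuous up to the boundary in \cite[Proposition 2.17]{Sil}. The corresponding integral condition has the rate $o(\varepsilon^s)$. Uniqueness under such a condition was studied by Li and Liu \cite{LL} in the ball and by Liu and Zhuo \cite{LZ} under a uniform exterior ball condition. Grube and Hensiek \cite{GH} proved the maximum principle with this rate for all nondegenerate symmetric stable operators, in Lipschitz domains with a uniform exterior ball condition. They remarked that these assumptions on the domain seem unnatural. Their proof needs them for the $C^s$ estimate by Ros-Oton and Serra \cite{RS}, which has since been extended to uniform Dini-type conditions by Grube \cite{Gr} and by Grube and Ros-Oton \cite{GR}. The estimate fails in rougher domains, see Ba\~nuelos and Bogdan \cite{BB} and Cho and Song \cite{ChoS}.

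In rough domains much is known about \emph{solutions} for the fractional Laplacian. The Martin representation is due to Bogdan \cite{Bog} and Chen and Song \cite{CS} in Lipschitz domains, and to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} in general open sets. Bogdan, Jarohs and Kania \cite{BJK} obtained uniqueness by means of an associated boundary trace. Colombo, Fern\'andez-Real and Ros-Oton gave a uniqueness criterion in Lipschitz domains in terms of nontangential maximal functions in \cite[Lemma 4.11]{CFR}. Harnack and boundary Harnack inequalities are basic to this theory. For general stable operators even the interior Harnack inequality is false, see Bass and Chen \cite{BC}.

Our setting is that of \cite{GH}. Let $s\in(0,1)$ and let $\mu$ be a finite nonnegative measure on $S^{d-1}$ with $\inf_{|\omega|=1}\int|\omega\cdot\theta|^{2s}\mu(\dd\theta)>0$. We put
\[
A_su(x):=\mathrm{p.v.}\int_{\R^d}\big(u(x)-u(x+h)\big)\,\nu(\dd h),\qquad
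\nu(U):=\int_\R\int_{S^{d-1}}\frac{\1_U(r\theta)}{|r|^{1+2s}}\,\mu(\dd\theta)\di r .
\]
Throughout, $\Omega\subset\R^d$ is a nonempty bounded open set, and
\[
\nu^\star(x):=\int_\R\int_{S^{d-1}}\1_\Omega(x+r\theta)(1+|r|)^{-1-2s}\mu(\dd\theta)\di r
\]
is its tail weight. By a \emph{subsolution} we mean a function $u\in L^1(\Omega)\cap L^1(\R^d,\nu^\star(x)\dd x)$ with
\begin{equation}\label{eq:sub}
\int_{\R^d}u\,A_s\eta\le0\quad\text{for all }0\le\eta\in C_c^\infty(\Omega),\qquad u\le 0\text{ a.e.\ on }\Omega^c .
\end{equation}
The integral converges absolutely, see \cite[Section 2]{GH}. A \emph{singular solution} is a nonnegative subsolution with $\norm{u}_{L^1(\Omega)}=1$ for which all the integrals in \eqref{eq:sub} vanish. We write
\[
\delta(x):=\dist(x,\Omega^c),\qquad L_\varepsilon:=\{x\in\Omega\mid\delta(x)<\varepsilon\},\qquad I_u(\varepsilon):=\int_{L_\varepsilon}u^+ .
\]
For $0<\gamma\le 2s$ we consider two maximum principles, the second being the stronger one.
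\begin{itemize}
\item[\MP{\gamma}] Every subsolution with $\lim_{\varepsilon\to0+}\varepsilon^{-\gamma}I_u(\varepsilon)=0$ is nonpositive a.e.\ in $\Omega$.
\item[\MPs{\gamma}] Every subsolution with $\liminf_{\varepsilon\to0+}\varepsilon^{-\gamma}I_u(\varepsilon)=0$ is nonpositive a.e.\ in $\Omega$.
\end{itemize}
Thus \cite[Theorem 1.1]{GH} states \MP{s} for Lipschitz domains with a uniform exterior ball condition.

Let $\phi$ be the torsion function of $\Omega$, that is, the mean exit time from $\Omega$ of the process generated by $-A_s$. It is bounded, vanishes on $\Omega^c$ and solves $A_s\phi=1$ in $\Omega$. We set $\Phi(z,r):=\sup_{B_r(z)}\phi$. The following two theorems are our main results.

\begin{theorem}\label{th:open}
Let $\Omega$ be any bounded open set and $0<\gamma\le2s$. If
\begin{equation}\label{eq:decay}
\limsup_{x\to z}\frac{\phi(x)}{|x-z|^{2s-\gamma}}<\infty
\end{equation}
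at each $z\in\partial\Omega$, then \MPs{\gamma} holds.
\end{theorem}

No uniformity in $z$ is required. In Lipschitz domains the torsion function decides \MP{\gamma} completely, however singular $\mu$ is.

\begin{theorem}\label{th:lip}
Let $\Omega$ be a bounded Lipschitz domain and $0<\gamma\le 2s$.
\begin{enumerate}[(i)]
\item \MP{\gamma} fails if and only if there is a probability measure $\pi$ on $\partial\Omega$ such that
\begin{equation}\label{eq:crit}
\lim_{\varepsilon\to0+}\int_{\partial\Omega}\frac{\varepsilon^{2s-\gamma}}{\Phi(z,\varepsilon)}\,\pi(\dd z)=0 .
\end{equation}
\item Suppose that for each $z\in\partial\Omega$ there are $\theta\in S^{d-1}\cap\supp\nu$ and $\kappa\in(0,1)$ with
\begin{equation}\label{eq:jump}
B_{\kappa t}(z+t\theta)\subset\Omega\quad\text{for }0<t<\kappa .
\end{equation}
Then \MPs{\gamma} holds if and only if \eqref{eq:decay} holds at each $z\in\partial\Omega$.
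\end{enumerate}
In both parts, if the principle fails, then it fails for a singular solution.
\end{theorem}

Condition \eqref{eq:jump} holds for every $\mu$ if $\Omega$ is a $C^1$ domain, because $\supp\nu$ is a symmetric cone that lies in no hyperplane. It holds in every Lipschitz domain if $\supp\nu=\R^d$.

The sufficient conditions come from a quantitative estimate. For $z\in\partial\Omega$ and $r>0$ let
\[
W(z,r):=1+\sup_{x\in B_{2r}(z)}\Big(r^{-2s}\phi(x)+\int_{|h|>r}\phi(x+h)\,\nu(\dd h)\Big).
\]
Both $W$ and $\Phi$ are finite and lower semicontinuous in $z$.

\begin{theorem}\label{th:measure}
There is $C=C(d,s,\mu)$ with the following property. For every bounded open set $\Omega$ and every subsolution $u$ there is a probability measure $\pi$ on $\partial\Omega$ such that, for all $0<r\le1$,
\begin{align}
\norm{u^+}_{L^1(\Omega)}\;\pi(B_{r/4}(z))&\le C\,W(z,r)\int_{B_r(z)}u^+\qquad\text{for all }z\in\partial\Omega,\label{eq:local}\\
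\norm{u^+}_{L^1(\Omega)}\int_{\partial\Omega}\frac{\pi(\dd z)}{W(z,r)}&\le C\,I_u(r).\label{eq:global}
\end{align}
\end{theorem}

For the fractional Laplacian this estimate is sharp far beyond Lipschitz domains. We call $\Omega^c$ \emph{thick} if $|B_r(z)\setminus\Omega|\ge cr^d$ for some $c>0$, all $z\in\partial\Omega$ and all $r>0$.

\begin{theorem}\label{th:thick}
Let $\Omega^c$ be thick, and let $\mu$ have a density between two positive constants. For each probability measure $\pi$ on $\partial\Omega$ with $\liminf_{r\to0+}\int W(z,r)^{-1}\pi(\dd z)=0$ there is a singular solution $u$ with
\[
I_u(r)\le C\int_{\partial\Omega}\frac{\pi(\dd z)}{W(z,r)}\qquad\text{for all }0<r\le1 .
\]
Consequently, for $0<\gamma\le2s$, \MP{\gamma} fails if and only if this integral is $o(r^\gamma)$ for some $\pi$, and \MPs{\gamma} holds if and only if \eqref{eq:decay} holds at each $z\in\partial\Omega$.
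\end{theorem}

\begin{rem}
\begin{enumerate}[(i)]
\item If $\phi\le C\delta^s$, as in the setting of \cite{GH}, then $W(z,r)\le Cr^{-s}$. So \eqref{eq:global} gives $\norm{u^+}_{L^1(\Omega)}\le C\varepsilon^{-s}I_u(\varepsilon)$ for each single $\varepsilon\in(0,1]$.
\item One might hope that the converse of Theorem \ref{th:open} holds for all $\Omega$ and all $\mu$. It does not. Thickness cannot be dropped from Theorem \ref{th:thick}, and \eqref{eq:jump} cannot be dropped from Theorem \ref{th:lip}(ii), see Examples \ref{ex:A} and \ref{ex:B}. Outside the settings of these two theorems we prove only sufficient conditions.
\end{enumerate}
\end{rem}

We describe the ideas of the proofs. As in \cite{GH}, we test $u^+$ against a modified solution of a Dirichlet problem, but we do not approximate the domain. We cut $\phi$ down to zero near one boundary point, which creates an error of size $W$ in the equation. A minimum of supersolutions is a supersolution, so this can be done at many points and scales at once. The result is an inequality for all covers of $\partial\Omega$, reminiscent of the removability arguments by Harvey and Polking \cite{HP}. Frostman's construction turns it into the measure $\pi$. For the converse we follow Martin's method and let the pole of the normalized Green function tend to the boundary. In place of Harnack inequalities we use a translation argument for $\phi$ and an iteration over scales.

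The theorems have the following geometric consequences. We write $x=(x',x_d)$.

\begin{cor}\label{cor}
\begin{enumerate}[(i)]
\item \MPs{2s} holds in every bounded open set.
\item \MPs{s} holds if each $z\in\partial\Omega$ lies on the boundary of some bounded $C^{1,\alpha}$ open set $D_z\supset\Omega$, $\alpha=\alpha(z)>0$. In particular, an exterior ball of arbitrary radius at each point suffices. If $s>1/2$ or $\mu$ has a bounded density, then $D_z$ only needs to be $C^{1,\mathrm{Dini}}$.
\item Let $d\ge2$ and let $\psi:[0,1]\to[0,\infty)$ be convex and Lipschitz with $\psi(0)=0$ and $\int_0^1\psi(r)r^{-2}\di r=\infty$. Let $\Omega$ be a bounded Lipschitz domain with $0\in\partial\Omega$ and $\Omega\supset\{x\in B_1\mid x_d>-\psi(|x'|)\}$. Then \MP{s} fails, for every $s$ and every $\mu$.
\end{enumerate}
\end{cor}

\begin{rem}
\begin{enumerate}[(i)]
\item By part (ii), neither the Lipschitz condition nor the uniformity of the exterior balls is needed in \cite[Theorem 1.1]{GH}. By part (iii), that theorem is false at reentrant conical points and, taking $\psi(r)=r/\log(e/r)$, in some $C^1$ domains.
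\item In part (i) one cannot replace $o(\varepsilon^{2s})$ by $O(\varepsilon^{2s})$. Let $d\ge2$ and $\Omega=B_1\setminus\{0\}$. The Green function $u$ of $B_1$ with pole $0$ is a multiple of a singular solution. By \eqref{eq:heat} and Lemma \ref{lem:pot}(iii) below,
\[
I_u(\varepsilon)\le\int_0^\infty\min\{1,C\varepsilon^dt^{-d/2s}\}\di t+C\varepsilon^{2s}\le C\varepsilon^{2s}.
\]
\end{enumerate}
\end{rem}

\subsection{Outline}
Section \ref{sec:prelim} contains the test functions, the construction of singular solutions and the estimates in Lipschitz domains. The theorems and the corollary are proved in Section \ref{sec:proofs}. Appendices \ref{app:A} and \ref{app:B} contain the two counterexamples.

\section{Preliminaries}\label{sec:prelim}
The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d,s,\mu$ and, if $\Omega$ is assumed to be Lipschitz or to have thick complement, on $\Omega$. The norm $\norm{\cdot}_\infty$ is the supremum over all points. For $\eta\in C_c^\infty(\R^d)$ the function $A_s\eta$ is bounded, continuous and integrable. For $v\in L^1(\R^d)+L^\infty(\R^d)$ and $g\in L^\infty(\R^d)$ we write $A_sv\ge g$ in an open set $U$ if $\int vA_s\eta\ge\int g\eta$ for all $0\le\eta\in C_c^\infty(U)$. By a partition of unity this property is local in $U$. We fix smooth functions $\chi_{z,r}$ with
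\begin{equation}\label{eq:chi}
0\le\chi_{z,r}\le1,\quad\chi_{z,r}=0\text{ in }B_{r/2}(z),\quad\chi_{z,r}=1\text{ outside }B_{3r/4}(z),\quad|A_s\chi_{z,r}|\le Cr^{-2s}.
\end{equation}

We recall standard facts about the L\'evy process $X$ with generator $-A_s$, see \cite{Ber,BG,FOT}. Its symbol is comparable to $|\xi|^{2s}$. By Fourier inversion, its semigroup $P_t$ has a density $p_t$ with
\begin{equation}\label{eq:heat}
p_t\le Ct^{-d/2s}\ \text{ in }\R^d,\qquad p_t(x)\ge ct^{-d/2s}\ \text{ for }|x|\le ct^{1/2s}.
\end{equation}
For a bounded open set $D$ let $T_D:=\inf\{t\ge0\mid X_t\notin D\}$ and
\[
P^D_tf(x):=\EE_x[f(X_t);\,t<T_D],\qquad G_Df:=\int_0^\infty P_t^Df\di t,\qquad\phi_D:=G_D1 .
\]
These operators are symmetric, and $\phi=\phi_\Omega$. Since $P_t^D1\le Ct^{-d/2s}|D|$, the semigroup property gives
\begin{equation}\label{eq:vol}
\norm{\phi_D}_\infty\le C|D|^{2s/d}.
\end{equation}
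Dynkin's formula states that $\EE_x\eta(X_T)=\eta(x)-\EE_x\int_0^TA_s\eta(X_t)\di t$ for $\eta\in C_b^2(\R^d)$ and stopping times $T$ with finite mean. It yields $G_DA_s\eta=\eta$ for $\eta\in C_c^\infty(D)$. By symmetry, $A_sG_Df=f$ in $D$ for bounded Borel $f$. Applied to $\chi_{z,r}$ it yields
\begin{equation}\label{eq:exit}
\PP_x(X_T\notin B_r(z))\le Cr^{-2s}\,\EE_xT\qquad\text{for }x\in B_{r/2}(z).
\end{equation}
In particular $\phi\ge c\delta^{2s}$. Finally, let $f\ge0$ be bounded and Borel, $w=G_Df$, and let $U\subset D$ be open. The strong Markov property and the formula by Ikeda and Watanabe \cite{IW} give
\begin{gather}
P_t^Dw\le w\le t\norm{f}_\infty+P_t^Dw,\qquad w(x)=G_Uf(x)+\EE_xw(X_{T_U}),\label{eq:markov}\\
w\ge G_U\Big[\int(w\1_{U^c})(\cdot+h)\,\nu(\dd h)\Big].\label{eq:IW}
\end{gather}

The first lemma is a form of Kato's inequality; compare \cite{Sil,GH}.

\begin{lemma}\label{lem:min}
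If $A_sv_1\ge g$ and $A_sv_2\ge g$ in $U$, then $A_s\min\{v_1,v_2\}\ge g$ in $U$. If $u$ is a subsolution, then so is $u^+$.
\end{lemma}
\begin{proof}
A superscript $\sigma$ denotes convolution with a standard mollifier supported in $B_\sigma$. We have $v_i^\sigma\in C_b^\infty(\R^d)$, and $A_sv_i^\sigma(x)\ge g^\sigma(x)$ whenever $\dist(x,U^c)>\sigma$. The function $m_\sigma(a,b):=\frac12\big(a+b-\sqrt{(a-b)^2+\sigma^2}\big)$ is concave, and its partial derivatives are nonnegative with sum one. At the same points we therefore get
\[
A_s\big[m_\sigma(v_1^\sigma,v_2^\sigma)\big]\ge\partial_am_\sigma\,A_sv_1^\sigma+\partial_bm_\sigma\,A_sv_2^\sigma\ge g^\sigma .
\]
We test with $0\le\eta\in C_c^\infty(U)$ and let $\sigma\to0$, using $A_s\eta\in L^1\cap L^\infty$. This proves the first claim.

Let $u$ be a subsolution and $0\le\eta\in C_c^\infty(\Omega)$. On $\Omega^c$ both $u$ and $A_s\eta$ are nonpositive. Hence $A_s(-u\1_\Omega)\ge0$ in $\Omega$, and the first claim applies to $-u^+=\min\{-u\1_\Omega,0\}$.
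\end{proof}

The next lemma provides our test functions.

\begin{lemma}\label{lem:test}
There is $C_0=C_0(d,s,\mu)$ such that for all $z\in\partial\Omega$ and $r>0$ there is a function $\zeta$ with $0\le\zeta\le\phi$, $\zeta=0$ in $B_{r/2}(z)$ and
\[
A_s\zeta\ge1-C_0W(z,r)\1_{B_r(z)}\quad\text{in }\Omega .
\]
\end{lemma}
\begin{proof}
All balls are centered at $z$. Put $b:=\Phi(z,2r)\chi_{z,r}+\phi\1_{B_{2r}^c}$ and $\zeta:=\min\{\phi,b\}$. In $B_r$ we have
\[
A_sb\ge-Cr^{-2s}\Phi(z,2r)-\int_{|h|>r}\phi(\cdot+h)\,\nu(\dd h)\ge1-C_0W(z,r).
\]
Since $A_s\phi=1$ in $\Omega$, Lemma \ref{lem:min} gives the inequality in $\Omega\cap B_r$. The function $\phi-\zeta$ is nonnegative and vanishes outside $B_{3r/4}$. Thus $A_s(\phi-\zeta)\le0$, that is $A_s\zeta\ge1$, in $\Omega\setminus\overline{B_{3r/4}}$. These two open sets cover $\Omega$.
\end{proof}

The remainder of this section serves the converse statements. We begin with three bounds for Green potentials. The comparison with a local torsion function in (i) is a device known from \cite{BKK}.

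\begin{lemma}\label{lem:pot}
Let $f\ge0$ be bounded and Borel, $w=G_\Omega f$, $z\in\partial\Omega$, $r>0$ and $U=\Omega\cap B_r(z)$.
\begin{enumerate}[(i)]
\item We have $w\le G_Uf+Cr^{-2s}\norm{w}_\infty\,\phi_U$ in $B_{r/2}(z)$.
\item If $f$ vanishes outside a compact set $K\subset\Omega$, then $w\le\norm{w}_\infty\,\phi/\inf_K\phi$.
\item If $\Omega^c$ is thick, then $\norm{G_\Omega\1_{L_r}}_\infty\le Cr^{2s}$, and $G_\Omega\1_{L_r}\le C\phi_U$ in $B_{r/2}(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $X_{T_U}\in B_r(z)$, then $X_{T_U}\notin\Omega$ and $w(X_{T_U})=0$. Now use \eqref{eq:markov} and \eqref{eq:exit}.

(ii) The inequality is clear on $K\cup\Omega^c$. With $T=T_{\Omega\setminus K}$, \eqref{eq:markov} gives $w(x)=\EE_xw(X_T)$ and $\phi(x)\ge\EE_x\phi(X_T)$. So it holds everywhere.

(iii) Let $w=G_\Omega\1_{L_r}$. Applying \eqref{eq:markov} in $\{\delta>r\}$ shows that $\norm{w}_\infty=\sup_{\{\delta\le r\}}w$. If $x\in\Omega$ and $\delta(x)\le r$, then $|B_{2r}(x)\setminus\Omega|\ge cr^d$. Let $t$ be a large fixed multiple of $r^{2s}$. Then $\PP_x(X_t\notin\Omega)\ge c$ by \eqref{eq:heat}, and so $w(x)\le t+(1-c)\norm{w}_\infty$. This proves the first bound. The second follows from (i).
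\end{proof}

For $y\in\Omega$ we define a probability measure on $\Omega$ by
\[
\lambda_y(F):=G_\Omega\1_F(y)/\phi(y).
\]
Singular solutions arise as limits of averages of these measures.

\begin{lemma}\label{lem:martin}
Let $\pi$ be a probability measure on $\partial\Omega$, and let $y_n:\partial\Omega\to\Omega$ be Borel maps with $\sup_z|y_n(z)-z|\to0$. Put
\[
b(r):=\limsup_{n\to\infty}\int_{\partial\Omega}\lambda_{y_n(z)}(L_r)\,\pi(\dd z).
\]
If $\inf_{r>0}b(r)=0$, then there is a singular solution $u$ with $I_u\le b$.
\end{lemma}
\begin{proof}
A subsequence of $\Lambda_n:=\int\lambda_{y_n(z)}\pi(\dd z)$ converges weakly to a probability measure $\Lambda$ on $\overline\Omega$. The set $L_r\cup\partial\Omega$ is open in $\overline\Omega$, so $\Lambda(L_r\cup\partial\Omega)\le b(r)$. Hence $\Lambda(\partial\Omega)=0$. For $\eta\in C_c^\infty(\Omega)$ we have $\int A_s\eta\di\lambda_y=\eta(y)/\phi(y)$, which vanishes for $y$ near $\partial\Omega$. Thus $\int A_s\eta\di\Lambda=0$.

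It remains to see that $\Lambda$ has a density. Let $K\subset\Omega$ be compact and $F\subset K$ open. By \eqref{eq:markov} and symmetry,
\[
G_\Omega\1_F\le t+\norm{p_t}_\infty\int G_\Omega\1_F\le t+\norm{p_t}_\infty\norm{\phi}_\infty|F|\qquad\text{for all }t>0 .
\]
By Lemma \ref{lem:pot}(ii), $\Lambda(F)$ is at most the right-hand side divided by $\inf_K\phi$. So $\Lambda(F)\to0$ as $|F|\to0$.
\end{proof}

The following weak Harnack inequality is of a well-known type. We include a short proof.

\begin{lemma}\label{lem:wh}
There is $a\in(0,1/2)$ such that, if $B_r(x_0)\subset\Omega$ and $w=G_\Omega f$ with $f\ge0$ bounded, then
\[
\int_{B_{ar}(x_0)}w\le Cr^d\inf_{B_{ar}(x_0)}w .
\]
\end{lemma}
\begin{proof}
Let $t=\vartheta r^{2s}$, and let $f_1,f_2\ge0$ be bounded and vanish outside $B:=B_{ar}(x_0)$. By \eqref{eq:exit} with $T=\min\{t,T_{B_r(x_0)}\}$,
\[
\norm{(P_t-P_t^\Omega)f_i}_{L^1}=\int f_i\,(1-P_t^\Omega1)\le C\vartheta\norm{f_i}_{L^1}.
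\]
Together with the upper bound in \eqref{eq:heat} this gives
\[
\int f_1P_{2t}^\Omega f_2=\int P_t^\Omega f_1\,P_t^\Omega f_2\ge\int f_1P_{2t}f_2-C\vartheta t^{-d/2s}\norm{f_1}_{L^1}\norm{f_2}_{L^1}.
\]
We choose first $\vartheta$ and then $a$ small. By the lower bound in \eqref{eq:heat}, the right-hand side is then at least $cr^{-d}\norm{f_1}_{L^1}\norm{f_2}_{L^1}$. Taking $f_2=w\1_B$ and using $w\ge P_{2t}^\Omega w$, we get $w\ge m:=cr^{-d}\int_Bw$ a.e.\ in $B$. Since $X_\tau$ has a density, $w(x)\ge P_\tau^Bw(x)\ge m\,\PP_x(\tau<T_B)$ for every $x\in B$ and $\tau>0$. Now let $\tau\to0$.
\end{proof}

For the rest of this section $\Omega$ is a bounded Lipschitz domain. For $z\in\partial\Omega$, $r>0$ and $\kappa\in(0,1)$ we define the compact sets
\[
E_\kappa(z,r):=\{x\mid|x-z|\le r/\kappa,\ \delta(x)\ge\kappa r\},
\]
which grow as $\kappa$ decreases. We use three standard properties of $\Omega$. First, $\Omega^c$ is thick. Second, any two points of $E_\kappa(z,r)$ are joined by a curve of length at most $C_\kappa r$ on which $\delta\ge\kappa'r$, where $\kappa'\in(0,\kappa]$ depends only on $\kappa$ and $\Omega$. Third, there are $R_0,\kappa_0\in(0,1)$ and a Borel map $z\mapsto e_z\in S^{d-1}$ on $\partial\Omega$ with
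\begin{equation}\label{eq:cone}
\big(\overline\Omega\cap B_{R_0}(z)\big)+B_{\kappa_0t}(te_z)\subset\Omega\qquad\text{for }0<t\le R_0 .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $E=E_\kappa(z,r)$ be nonempty and $w=G_\Omega f$ with $f\ge0$ bounded. Then
\[
\int_E\Big(w(x)+r^{2s}f(x)+r^{2s}\int_{|h|>r}w(x+h)\,\nu(\dd h)\Big)\di x\le C_\kappa r^d\inf_Ew .
\]
\end{lemma}
\begin{proof}
Let $\rho=a\kappa'r/2$ and $x_0\in E$. Choose a cutoff $\eta\in C_c^\infty(B_\rho(x_0))$ with $\1_{B_{\rho/2}(x_0)}\le\eta\le1$ and $|D^2\eta|\le C\rho^{-2}$. Splitting $\nu$ at $|h|=\rho$ gives
\[
A_s\eta\le C\rho^{-2s}\1_{B_{2\rho}(x_0)}-\int_{|h|>\rho}\eta(\cdot+h)\,\nu(\dd h).
\]
We insert this into $\int f\eta=\int wA_s\eta$ and use the symmetry of $\nu$. It follows that the integral in the statement, taken over $B_{\rho/2}(x_0)$, is at most $C_\kappa\int_{B_{2\rho}(x_0)}w$.

Any $y\in E$ is the end of a chain $x_0,\dots,x_N=y$ with $N\le C_\kappa$, $|x_{j+1}-x_j|\le\rho$ and $\delta(x_j)\ge\kappa'r$. By Lemma \ref{lem:wh},
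\[
\int_{B_{2\rho}(x_j)}w\le C\rho^d\inf_{B_{2\rho}(x_j)}w\le C\int_{B_{2\rho}(x_{j+1})}w .
\]
Hence $\int_{B_{2\rho}(x_0)}w\le C_\kappa r^dw(y)$. Finally, $E$ is covered by at most $C_\kappa$ balls $B_{\rho/2}(x_0)$ with $x_0\in E$.
\end{proof}

For general potentials, the integral in Lemma \ref{lem:chain} cannot be replaced by a supremum. For the torsion function it can. We put $r_*:=\kappa_0R_0/8$.

\begin{lemma}\label{lem:W}
For $z\in\partial\Omega$, $0<r\le r_*$ and $y\in E_\kappa(z,r)$ we have $r^{2s}W(z,r)\le C_\kappa\phi(y)$. In particular,
\[
\Phi(z,r)\le r^{2s}W(z,r)\le C\Phi(z,r).
\]
\end{lemma}
\begin{proof}
Let $t=4r/\kappa_0$, $B^*=B_r(z+te_z)$ and $U=\Omega\cap B_{R_0}(z)$. Take $x\in B_{2r}(z)$ and $x^*\in B^*$. Then $v:=x^*-x$ lies in $B_{\kappa_0t}(te_z)$, so $U+v\subset\Omega$ by \eqref{eq:cone}. Lemma \ref{lem:pot}(i) and translation invariance give
\[
\phi(\xi)\le C\phi_U(\xi)=C\phi_{U+v}(\xi+v)\le C\phi(\xi+v)\qquad\text{for }\xi\in B_{R_0/2}(z).
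\]
This applies to $\xi=x+h$ with $|h|<R_0/4$. The jumps with $|h|\ge R_0/4$ contribute at most a constant to $W$. Therefore
\[
W(z,r)\le C\Big(1+r^{-2s}\phi(x^*)+\int_{|h|>r}\phi(x^*+h)\,\nu(\dd h)\Big)\qquad\text{for every }x^*\in B^*.
\]
We may assume $\kappa\le\kappa_0/5$, so that $B^*\subset E_\kappa(z,r)$. Averaging over $B^*$ and applying Lemma \ref{lem:chain} with $f=1$ proves the first claim. For the upper bound in the second one, take $y=z+re_z/2$. The lower bound holds by definition.
\end{proof}

The following proposition is the main step towards Theorem \ref{th:lip}(i). Let $r_k:=2^{-k}r_*$ and $y_n(z):=z+r_ne_z/4$.

\begin{proposition}\label{prop:layer}
For every $\beta>0$ there is $C_\beta$ such that, for all $z\in\partial\Omega$ and $0\le k\le n$,
\[
\lambda_{y_n(z)}(L_{r_k})\le C_\beta\sum_{j=k}^n\frac{2^{\beta(j-k)}}{W(z,r_j)} .
\]
\end{proposition}
\begin{proof}
Write $y=y_n(z)$, $U_k=\Omega\cap B_{r_k}(z)$ and $S_k=\lambda_y(U_k)$. For $k\le n$ we have $y\in B_{r_k/2}(z)$ and $\phi_{U_k}(y)\le\phi(y)S_k$. By Lemma \ref{lem:pot}(iii), $\lambda_y(L_{r_k})\le CS_k$, so it suffices to bound $S_k$. Since $U_n\subset L_{r_n}$ and $y\in E_{\kappa_0/4}(z,r_n)$, Lemmas \ref{lem:pot}(iii) and \ref{lem:W} give
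\[
S_n\le Cr_n^{2s}/\phi(y)\le C/W(z,r_n).
\]
For $k<n$ and small $\kappa$ we use the decomposition
\[
U_k\subset U_{k+1}\cup F\cup E,\qquad F:=L_{\kappa r_k}\setminus U_{k+1},\qquad E:=E_\kappa(z,r_k).
\]
By Lemma \ref{lem:pot}(iii), $\norm{G_\Omega\1_F}_\infty\le C(\kappa r_k)^{2s}$ and $\norm{G_\Omega\1_E}_\infty\le C_\kappa r_k^{2s}$. As $G_{U_{k+1}}\1_F=0$, Lemma \ref{lem:pot}(i) yields $\lambda_y(F)\le C_1\kappa^{2s}S_{k+1}$ with $C_1$ independent of $\kappa$. Lemmas \ref{lem:pot}(ii) and \ref{lem:W} yield $\lambda_y(E)\le C_\kappa/W(z,r_k)$. Altogether,
\[
S_k\le(1+C_1\kappa^{2s})S_{k+1}+C_\kappa/W(z,r_k).
\]
We fix $\kappa$ with $1+C_1\kappa^{2s}\le2^\beta$ and iterate.
\end{proof}

\section{Proof of maximum principles}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{th:measure}}]
By Lemma \ref{lem:min} we may assume that $u\ge0$ and $u=0$ on $\Omega^c$. We may also assume that $m:=\int u>0$.

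\textbf{Step 1.} We claim that for every finite cover of $\partial\Omega$ by balls $B_{\rho_i/2}(z_i)$ with $z_i\in\partial\Omega$,
\begin{equation}\label{eq:cover}
m\le C_0\sum_iW(z_i,\rho_i)\int_{B_{\rho_i}(z_i)}u .
\end{equation}
Let $\zeta$ be the minimum of the functions given by Lemma \ref{lem:test} for the pairs $(z_i,\rho_i)$. It is bounded, nonnegative and vanishes outside a compact subset of $\Omega$. By Lemma \ref{lem:min},
\[
A_s\zeta\ge g:=1-C_0\sum_iW(z_i,\rho_i)\1_{B_{\rho_i}(z_i)}\quad\text{in }\Omega .
\]
For small $\sigma$ the mollification $\zeta^\sigma$ belongs to $C_c^\infty(\Omega)$, and $A_s\zeta^\sigma\ge g^\sigma$ in $\{\delta>\sigma\}$. The set $\{\delta\le\sigma\}$ stays at a fixed positive distance from $\supp\zeta^\sigma$. So on this set $|A_s\zeta^\sigma|\le C_\zeta$ with $C_\zeta$ independent of $\sigma$. Hence
\[
0\ge\int uA_s\zeta^\sigma\ge\int_{\{\delta>\sigma\}}ug^\sigma-C_\zeta\int_{\{0<\delta\le\sigma\}}u .
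\]
By dominated convergence, $\int ug\le0$. This is \eqref{eq:cover}.

\textbf{Step 2.} We follow the proof of Frostman's lemma, see \cite[Theorem 8.8]{Mat}. For a half-open dyadic cube $Q$ that meets $\partial\Omega$ put
\[
H(Q):=\inf\Big\{W(z,r)\int_{B_r(z)}u\ \Big|\ z\in\partial\Omega,\ r>0,\ Q\subset B_{r/2}(z)\Big\}.
\]
By \eqref{eq:cover}, $\sum_iH(Q_i)\ge m/C_0$ for each finite cover of $\partial\Omega$ by such cubes.

Fix $n$. In each such cube $Q$ of side $2^{-n}$, place the mass $H(Q)$ at a point of $Q\cap\partial\Omega$. Then pass through the sides $2^{-n+1},\dots,1$ in turn. Whenever a cube $Q$ has mass greater than $H(Q)$, scale the measure on $Q$ down to mass $H(Q)$. The final measure $\pi_n$ satisfies $\pi_n(Q)\le H(Q)$ for all cubes with side in $[2^{-n},1]$, and each point of $\partial\Omega$ lies in one of them for which equality holds. The maximal cubes with equality form a disjoint cover. Thus $\pi_n(\partial\Omega)\ge m/C_0$.

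Let $\pi$ be a weak limit point of $\pi_n/\pi_n(\partial\Omega)$. For $z\in\partial\Omega$ and $r\le1$, the ball $B_{r/4}(z)$ meets at most $C$ dyadic cubes with diameter in $[r/8,r/4)$, and they lie in $B_{r/2}(z)$. So $\pi_n(B_{r/4}(z))\le CW(z,r)\int_{B_r(z)}u$ for large $n$. Since the ball is open, \eqref{eq:local} follows.

\textbf{Step 3.} For $\pi$-a.e.\ $z$ we have $\pi(B_{r/4}(z))>0$. By \eqref{eq:local} and Fubini's theorem,
\[
m\int_{\partial\Omega}\frac{\pi(\dd z)}{W(z,r)}\le C\int_{L_r}u(x)\int_{B_r(x)}\frac{\pi(\dd z)}{\pi(B_{r/4}(z))}\di x .
\]
The ball $B_r(x)$ splits into at most $C$ Borel sets of diameter less than $r/4$. Each contributes at most one to the inner integral. This proves \eqref{eq:global}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:open}}]
Suppose that \eqref{eq:decay} holds at $z$. As $\phi$ is bounded, $\phi(x)\le N_z|x-z|^{2s-\gamma}$ on $\R^d$ for some $N_z$. For $x\in B_{2r}(z)$ and $|h|>r$ we have $|x+h-z|\le3|h|$. Since $\gamma>0$, it follows that $W(z,r)\le C_zr^{-\gamma}$ for $r\le1$.

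Now let $u$ be a subsolution with $\norm{u^+}_{L^1(\Omega)}>0$ and $\varepsilon_k^{-\gamma}I_u(\varepsilon_k)\to0$ for some sequence $\varepsilon_k\to0$. Let $\pi$ be given by Theorem \ref{th:measure}. By \eqref{eq:global} and Fatou's lemma,
\[
\int_{\partial\Omega}\liminf_{k\to\infty}\frac{1}{\varepsilon_k^\gamma W(z,\varepsilon_k)}\,\pi(\dd z)=0 .
\]
The integrand is positive wherever \eqref{eq:decay} holds. Therefore, in any bounded open set,
\begin{equation}\label{eq:conc}
\text{\eqref{eq:decay} fails at $\pi$-almost every }z\in\partial\Omega .
\end{equation}
Under the hypothesis of the theorem this is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lip}}]
(i) By Lemma \ref{lem:W}, condition \eqref{eq:crit} means that $M(r):=\int W(z,r)^{-1}\pi(\dd z)$ is $o(r^\gamma)$. If \MP{\gamma} fails, then \eqref{eq:global} provides such a measure. Conversely, let $M(r)=o(r^\gamma)$. By Proposition \ref{prop:layer} with $\beta=\gamma/2$, the function $b$ of Lemma \ref{lem:martin} satisfies
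\[
b(r_k)\le C_\gamma\sum_{j\ge k}2^{\gamma(j-k)/2}M(r_j)\le C_\gamma\,r_k^\gamma\,\sup_{j\ge k}r_j^{-\gamma}M(r_j)=o(r_k^\gamma).
\]
So there is a singular solution $u$ with $I_u(r_k)=o(r_k^\gamma)$. Since $I_u$ is monotone, $I_u(\varepsilon)=o(\varepsilon^\gamma)$.

(ii) One direction is Theorem \ref{th:open}. Suppose that \eqref{eq:decay} fails at $z$. Then $\limsup_{r\to0}r^\gamma W(z,r)=\infty$. In the following, constants may depend on $z$. Take $\theta,\kappa$ from \eqref{eq:jump}, let $r$ be small, and put $U=\Omega\cap B_r(z)$ and $J=B_1(4\theta/\kappa)$. We have $\nu(rJ)=r^{-2s}\nu(J)>0$. By \eqref{eq:jump} with $t=4r/\kappa$, the points of $U+rJ$ satisfy $\delta\ge2r$, and so $U+rJ\subset E_{\kappa/6}(z,r)\setminus U$. Thus \eqref{eq:IW} and Lemma \ref{lem:W} give
\begin{equation}\label{eq:factor}
\phi\ge c\,W(z,r)\,\phi_{\Omega\cap B_r(z)} .
\end{equation}
With Lemma \ref{lem:pot}(iii) we obtain
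\begin{equation}\label{eq:sharp}
\lambda_y(L_r)\le C/W(z,r)\qquad\text{for }y\in\Omega\cap B_{r/2}(z).
\end{equation}
We apply Lemma \ref{lem:martin} to the point mass at $z$. It gives a singular solution with $I_u(r)\le C/W(z,r)$ for small $r$. Hence $\liminf_{r\to0}r^{-\gamma}I_u(r)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:thick}}]
We show that \eqref{eq:factor} holds uniformly in $z$ and $r$. For the fractional Laplacian this is essentially the factorization in \cite{BKK}. Here $\nu$ has a density comparable to $|h|^{-d-2s}$, and $p_t(x)\le Ct|x|^{-d-2s}$ by Chen and Kumagai \cite[Theorem 1.1]{CK} and scaling. Fix $z\in\partial\Omega$ and consider the nonincreasing function
\[
N(r):=1+\int_{B_r(z)^c}\phi(y)|y-z|^{-d-2s}\di y .
\]
Let $U=\Omega\cap B_r(z)$. From $\phi\ge\phi_U$ and \eqref{eq:IW} we get $\phi\ge cN(r)\phi_U$. For $x\in B_r(z)$ we use $\phi(x)\le t+P_t\phi(x)$ and split the integral at $|y-z|=r$ and $|y-z|=2r$. This gives
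\[
\Phi(z,r)\le t+Ct^{-d/2s}\big(r^d\Phi(z,r)+r^{d+2s}N(r)\big)+CtN(r).
\]
If $t$ is a large fixed multiple of $r^{2s}$, the term with $\Phi$ on the right is absorbed. So $\Phi(z,r)\le Cr^{2s}N(r)$ for all $r>0$, and
\[
W(z,r)\le C\big(r^{-2s}\Phi(z,4r)+N(4r)\big)\le CN(4r)\le CN(r).
\]
This proves \eqref{eq:factor}, and hence \eqref{eq:sharp}, with uniform constants. Since $\partial\Omega$ is compact, there are maps $y_n$ as in Lemma \ref{lem:martin}, each with finitely many values. That lemma gives the singular solution. The two equivalences follow from \eqref{eq:global} and Theorem \ref{th:open}, using for the second one the point mass at a point where \eqref{eq:decay} fails.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
(i) For $\gamma=2s$, condition \eqref{eq:decay} holds because $\phi$ is bounded.

(ii) Under each of the stated assumptions on $D=D_z$, the variational solution $v$ of $A_sv=1$ in $D$, $v=0$ on $D^c$, belongs to $C^s(\R^d)$ by Grube \cite[Theorems 1.1 and 1.2]{Gr}. It equals $\phi_D$ almost everywhere, see \cite[Section 4.4]{FOT}. Letting $t\to0$ in $\phi_D\le t+P_t\phi_D=t+P_tv$, we get $\phi\le\phi_D\le v$ everywhere. So \eqref{eq:decay} holds at $z$ with $\gamma=s$.

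(iii) By Theorem \ref{th:lip}(i) for the point mass at $0$, it suffices to show that $t^{-s}\phi(te_d)\to\infty$ as $t\to0+$. We use the formula $\phi_{B_r}(x)=c(r^2-|x|^2)_+^s$, which is valid for all $\mu$, see \cite[Section 5]{RO}. By nondegeneracy there is $K\ge2$ such that $J:=\{h\mid h_d\ge2,\ |h|\le K\}$ satisfies $\nu(J)>0$. Put $B_r^+:=B_r\cap\{x_d>0\}$ and $D:=B_1^+\subset\Omega$.

\textbf{Step 1.} We claim that for small $r$, all Borel $f\ge0$ and all $y\in B_r^+$,
\begin{equation}\label{eq:hopf}
G_Df(y)\ge c\,y_d^s\,r^{-d}\int_{B_r^+}f(x)\,x_d^s\di x .
\end{equation}
We may assume that $f$ is bounded. Let $E$ be the set $E_{1/(K+3)}(0,r)$ for the Lipschitz domain $D$. The ball $U=B_r((y',r))$ satisfies $U+rJ\subset E\setminus U$ and $\phi_U(y)\ge c(ry_d)^s$. By \eqref{eq:IW},
\begin{equation}\label{eq:hopf2}
G_Df(y)\ge c\,(y_d/r)^s\inf_EG_Df .
\end{equation}
Lemma \ref{lem:chain} gives $\inf_EG_D\1_E\ge cr^{2s}$. So \eqref{eq:hopf2}, applied to $\1_E$, shows that $G_D\1_E(x)\ge cr^sx_d^s$ in $B_r^+$. The same lemma gives $\inf_EG_Df\ge cr^{-d}\int_EG_Df=cr^{-d}\int fG_D\1_E$. Inserting this into \eqref{eq:hopf2} proves \eqref{eq:hopf}.

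\textbf{Step 2.} Replacing $\psi$ by a small multiple, we may assume that it is $1$-Lipschitz. For large $k$ let $\rho_k=2^{-k}$, $\psi_k=\psi(\rho_k)\in(0,\rho_k]$ and
\[
F_k:=\{x\mid\rho_k<|x'|<2\rho_k,\ -\psi_k/2<x_d<0\}.
\]
Let $x\in F_k$, and let $\ell$ be a supporting affine function of the convex function $\psi(|\cdot|)$ at $x'$. The half-space $V=\{y_d>-\ell(y')\}$ satisfies $V\cap B_1\subset\Omega$ and $\psi_k/3\le\dist(x,V^c)\le2\rho_k$. Consider the ball of radius $1/4$ in $V$ that touches $\partial V$ at the point nearest to $x$. It lies in $\Omega$, and therefore $\phi(x)\ge c\psi_k^s$.

Put $f_k:=\int(\phi\1_{F_k})(\cdot+h)\,\nu(\dd h)$ and $r=(K+3)\rho_k$. We have $F_k+\psi_kJ\subset B_r^+\cap\{x_d\ge\psi_k\}$. By the symmetry of $\nu$,
\[
\int_{B_r^+}f_k(x)\,x_d^s\di x\ge c\,|F_k|\,\psi_k^{2s}\,\nu(\psi_kJ)\ge c\rho_k^{d-1}\psi_k .
\]
The sets $F_k$ are disjoint subsets of $D^c$, so $\phi\ge\sum_kG_Df_k$ by \eqref{eq:IW}. Now \eqref{eq:hopf} gives, for some $k_0$,
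\[
\liminf_{t\to0+}t^{-s}\phi(te_d)\ge c\sum_{k\ge k_0}\frac{\psi_k}{\rho_k}\ge c\int_0^{\rho_{k_0}}\frac{\psi(r)}{r^2}\di r=\infty .\qedhere
\]
\end{proof}

\appendix
\section{ }\label{app:A}
We show that both criteria in Theorem \ref{th:thick} can fail if $\Omega^c$ is not thick.

\begin{bsp}\label{ex:A}
Let $d\ge2$ and $A_s=(-\Delta)^s$. Choose distinct points $x_j\in B_{1/2}\setminus\R e_1$, accumulating only at $0$, such that each $x\in B_{1/4}\setminus\{0\}$ has distance less than $|x|^2$ from one of them. Choose disjoint closed balls $K_j=\overline{B_{\rho_j}(x_j)}\subset B_1$ with
\[
\sum_j\big(\rho_j/\dist(x_j,\R e_1)\big)^{d-2s}\le\tfrac12,
\]
and let $\Omega:=B_1\setminus(\{0\}\cup\bigcup_jK_j)$. The Riesz kernel is excessive, so the process started at $y$ hits $K_j$ with probability at most $(\rho_j/|y-x_j|)^{d-2s}$. It does not hit points. By \eqref{eq:markov},
\[
\phi(te_1)\ge\phi_{B_1}(te_1)-\tfrac12\phi_{B_1}(0)\qquad\text{for }0<t<1 .
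\]
Hence \eqref{eq:decay} with $\gamma=s$ fails at $0$, and $W(0,r)^{-1}\le Cr^{2s}=o(r^s)$.

Nevertheless \MPs{s} holds. Suppose that $u$ violates it. All boundary points except $0$ have exterior balls, so \eqref{eq:decay} holds there. By \eqref{eq:conc}, $\pi$ is the point mass at $0$. For $r<1/4$ we have $\Omega\cap B_r\subset L_{r^2}$, and \eqref{eq:local} gives
\[
\norm{u^+}_{L^1(\Omega)}\le Cr^{-2s}\int_{B_r}u^+\le C(r^2)^{-s}I_u(r^2).
\]
The right-hand side has lower limit zero, which is a contradiction.
\end{bsp}

\section{ }\label{app:B}
We show that Theorem \ref{th:lip}(ii) is false without \eqref{eq:jump}.

\begin{bsp}\label{ex:B}
Let $d\ge4$, and let $\mu$ be the sum of the point masses at $e_1,\dots,e_d$. We construct a bounded Lipschitz domain with $0\in\partial\Omega$ and exterior balls at all other boundary points, such that
\begin{equation}\label{eq:B}
\limsup_{r\to0}r^{-s}\Phi(0,r)=\infty,\qquad\liminf_{r\to0}W(0,r)<\infty .
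\end{equation}
Then \eqref{eq:decay} with $\gamma=s$ fails at $0$, but \MPs{s} holds. Indeed, for a counterexample $u$ the measure $\pi$ would be the point mass at $0$ by \eqref{eq:conc}. Then \eqref{eq:local} and the second property in \eqref{eq:B} would force $u^+=0$.

Let $e=d^{-1/2}(1,\dots,1)$, and let $x^\perp$ be the projection of $x$ onto $e^\perp$. For a smooth function $q$ on the unit sphere of $e^\perp$ define the cone $\Gamma_q:=\{x\mid x\cdot e>|x^\perp|\,q(x^\perp/|x^\perp|)\}$, where the right-hand side is $0$ if $x^\perp=0$. The domain will alternate between a wide and a narrow cone.

\textbf{Step 1: the wide cone.} Let $Z:=\bigcup_i(\R e_i-[0,\infty)e)$, and let $F$ be a closed ball that misses the planes $\operatorname{span}\{e_i,e\}$. The projection of $X$ along such a plane is a nondegenerate stable process in dimension $d-2\ge2$, which does not hit points \cite[Chapter II]{Ber}. By quasi-left-continuity, if $X$ starts in $F$, then the closure of $X([0,t])$ almost surely misses $Z$.

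By \eqref{eq:heat} there is $c_1>0$ such that for every $R>1$ there is $t>0$ with $\PP_x(X_t\in\operatorname{int}RF)\ge2c_1$ on $F$. Fix $R$ with $R^{-s/2}\le c_1$ and the corresponding $t$. Exhaust $Z^c$ by an increasing sequence of open sets $D_n\Subset Z^c$. The functions
\[
x\mapsto\PP_0\big(x+\overline{X([0,t])}\subset D_n,\ x+X_t\in\operatorname{int}RF\big)
\]
are lower semicontinuous, and on $F$ they increase to a limit of at least $2c_1$. By compactness, for some $D=D_n$ this function exceeds $c_1$ on all of $F$. Scaling and \eqref{eq:markov} show that
\begin{equation}\label{eq:B1}
rD\subset\Omega\quad\Longrightarrow\quad\inf_{rF}\phi\ge\max\Big\{c_1t\,r^{2s},\ R^{-s/2}\inf_{RrF}\phi\Big\}.
\end{equation}

There is a smooth $q$ with $\overline D\subset\Gamma_q$ and $\pm e_i\notin\overline{\Gamma_q}$ for all $i$. To see this, consider the function
\[
\omega\mapsto\inf\{x\cdot e/|x^\perp|\mid x\in\overline D,\ x^\perp\in(0,\infty)\omega\}\in(-\infty,\infty].
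\]
As $\overline D$ is compact and misses $Z$, this function is bounded below and lower semicontinuous. In the direction of $\pm e_i^\perp$ it exceeds $\pm e_i\cdot e/|e_i^\perp|$. A partition of unity gives a smooth strict minorant $q$ that still exceeds these $2d$ values.

\textbf{Step 2: the narrow cone.} Let $\Omega\subset\Gamma_q$ with $0\in\partial\Omega$, and put $\Psi(r):=r^{-2s}\Phi(0,r)$. The set $\supp\nu$ is the union of the coordinate axes, which meet $\overline{\Gamma_q}$ only at $0$. So there is $K\ge4$ with $(\overline{B_{2r}}+\supp\nu)\cap\Gamma_q\subset B_{Kr}$ for all $r>0$. Consequently,
\[
W(0,r)\le C(1+\Psi(Kr)).
\]
Moreover, a path that leaves $U=\Omega\cap B_{2r}$ into $\Omega$ almost surely lands in $B_{Kr}\setminus B_{2r}$. By \eqref{eq:markov} and \eqref{eq:exit}, $\phi\le(1+C\Psi(Kr))\phi_U$ in $B_r$. By \eqref{eq:vol} there is $\vartheta>0$, independent of $\Omega$, such that
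\begin{equation}\label{eq:B2}
|\Omega\cap B_{2r}|\le\vartheta r^d\quad\Longrightarrow\quad\Psi(r)\le1+\tfrac12\Psi(Kr).
\end{equation}
Fix a constant $M>1+\max|q|$ with $|\Gamma_M\cap B_2|\le\vartheta/2$.

\textbf{Step 3: the domain.} Let $\xi:\R\to[0,1]$ be smooth with bounded derivative and equal to $1$ on $(-\infty,\log 2M]$. Further to the right, let it be alternately $0$ and $1$ on intervals $[a_k,b_k]$ separated by gaps of length one. For $y\in e^\perp\setminus\{0\}$ put
\[
g(y):=|y|\big(\xi M+(1-\xi)\,q(y/|y|)\big),\qquad\xi=\xi(\log(1/|y|)),
\]
and let $g(0):=0$. Then $g$ is Lipschitz and smooth away from $0$. The set $\Omega:=\{x\mid g(x^\perp)<x\cdot e<1\}$ is a Lipschitz domain contained in $\Gamma_q\cap B_2$. Near each boundary point other than $0$ it is smooth or convex. In the annulus $\{2M\exp(-b_k)<|x|<\exp(-a_k)\}$ it coincides with $\Gamma_q$ if $\xi=0$ on $[a_k,b_k]$, and with $\Gamma_M$ otherwise.

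We choose the $b_k$ inductively, each very large in terms of $a_k$. In the first case, iterating \eqref{eq:B1} gives $r<\exp(-a_k)$ with $\Phi(0,r)\ge kr^s$. In the second case we start from $\phi\le\norm{\phi_{B_2}}_\infty$ and iterate \eqref{eq:B2}. This gives $r<\exp(-a_k)$ with $\Psi(Kr)\le3$. Neither conclusion depends on the later choices. This proves \eqref{eq:B}.
\end{bsp}

\end{document}
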